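\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lop}{{\cal L}}
\newcommand{\Te}{T_{\rm eff}}
\newcommand{\Tq}{T_c^{\rm eq}}

\begin{document}

\title{How the memory of active forces shifts, transforms and
destroys nonequilibrium glass transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Driven and active materials can undergo a glass transition far from
equilibrium. For its basic mean-field model, the spherical $p$-spin
model with colored noise and friction, the location of the transition
and its effective temperature are known from numerical solutions and
fits, and only for exponentially correlated forces. We obtain an exact
linear representation of the effective temperature for arbitrary
driving, and analyze it by matched asymptotics near dynamic arrest.
The exponents of the two-step decay do not depend on the drive. Weak
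forces of amplitude $f$ and long persistence time $\tau$ shift the
transition by an amount proportional to $f^2\tau^{0.79}$, whereas
current formulas saturate with $\tau$. For force correlations decaying
as $t^{-\theta}$ there are two sharp thresholds. Below $\theta=1.58$
the relaxation time diverges with a new exponent, and below
$\theta=0.79$ an arbitrarily weak drive removes the transition. Near
the second threshold we find the phase diagram in closed form: the
glass fills a parabolic dome, and melts again upon cooling.
\end{abstract}

\maketitle

We want to know where a driven glass former arrests, with which
exponents, and how much memory the driving forces can have before the
arrest is lost. The question arises in cell layers~\cite{angelini},
active colloids~\cite{klongvessa} and simulated self-propelled
particles~\cite{flenner,mandal}. All of them become glassy at high
density, under forces that can persist far longer than any microscopic
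time.

Berthier and Kurchan~\cite{BK} showed that the transition of the
spherical $p$-spin model survives exponentially correlated noise and
friction, although an infinitesimal shear-like force removes
it~\cite{BBK}. They described the slow dynamics by an
effective-temperature ansatz, located the transition numerically, and
expected its exponents to vary with the drive. Nandi and
Gov~\cite{NG} studied schematic equations of the same form. They found
the passive exponent for the relaxation time, and fitted the effective
temperature to that of a trapped active particle,
$\Te-T\propto f^2\tau/(1+G\tau)$. This form is still used for the
transition line~\cite{KGN}. When the activity lies in the couplings,
Sezik, Alston and Bertrand~\cite{SAB} fitted exponents between 1.72
and 3.1, concluded that they are nonuniversal, and left power-law
correlated driving as an open problem. The closest precedent for the
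mechanism found below is due to Cugliandolo and Kurchan~\cite{CK99}: a
weak, very slow bath stops aging if it is hotter than the slow modes.
The temperature of that bath is prescribed. With active forces it must
be calculated.

Here we carry out this calculation. Let $a_c=0.3953$ be the root of
$\Lambda(a_c)=1/2$, where
\be
\Lambda(a)=\Gamma(1-a)^2/\Gamma(1-2a).
\ee
We obtain three results. First, whenever the transition exists, the
plateau of the correlation function is approached as $t^{-a_c}$ and is
left linearly, and its height fixes the effective temperature,
Eq.~(\ref{eos}). Second, for long persistence we find the shift of the
transition together with its prefactor, Eq.~(\ref{shift}). Third, for
force correlations $F(t)\propto t^{-\theta}$, the relaxation time
diverges with the distance $\delta$ to the transition as
$\tau_\alpha\sim|\delta|^{-\gamma}$, with
\be
\gamma=\begin{cases}
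(1+a_c)/(2a_c)=1.765, & \theta>4a_c,\\
(1+a_c)/(\theta-2a_c), & 2a_c<\theta<4a_c,
\end{cases}
\label{gamma}
\ee
except at accidental zeros of an amplitude. For $\theta\le2a_c$ there
is no transition, at any temperature and any nonzero amplitude of the
drive. Equations~(\ref{linear})--(\ref{weight}) below are exact. The
rest is derived by matched asymptotics under the two-step hypothesis
that also underlies Ref.~\cite{BK} and mode-coupling theory
(MCT)~\cite{gotze}. We state this hypothesis but do not prove it.

The model~\cite{BK} consists of $N$ variables with $\sum_ix_i^2=N$,
which obey
\be
\dot x_i+\int_{-\infty}^t\!\!ds\,\gamma_d(t-s)\dot x_i(s)
=-\mu x_i-\frac{\partial{\cal H}}{\partial x_i}+\eta_i+f_i .
\ee
The energy ${\cal H}$ is Gaussian with covariance
$N\nu({\bf x}\cdot{\bf x}'/N)$, where $\nu(C)=C^p/2$ and $p\ge3$. The
thermal noise $\eta_i$ has covariance $2T\delta(t)$, and the Gaussian
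active force $f_i$ has covariance $F(t)$. The friction $\gamma_d$
decays exponentially. The function $F$ either does the same or has a
smooth positive power-law tail. We define the even kernels
${\cal N}=2T\delta(t)+F(|t|)$ and ${\cal K}=2\delta(t)+\gamma_d(|t|)$,
and write $\hat g(\omega)=\int dt\,e^{i\omega t}g(t)$. In a stationary
fluid, the equations of Ref.~\cite{BK} for the correlation $C$ and the
response $R$ read
\begin{align}
\hat R^{-1}&=\mu-i\omega\Big[1+\int_0^\infty\!\!dt\,e^{i\omega t}
\gamma_d\Big]-\widehat{\nu''(C)R},\label{dR}\\
|\hat R|^{-2}\hat C&=\hat{\cal N}+\widehat{\nu'(C)},\qquad C(0)=1 .
\label{dC}
\end{align}

Our starting point is that one linear operator governs both functions.
Let $\Lop v$ be obtained by multiplying $v$ by $|\hat R|^{-2}$ in
frequency and subtracting $\nu''(C(t))v(t)$. Set
$\rho(t)=R(t)-R(-t)$. The imaginary part of Eq.~(\ref{dR}) and the
time derivative of Eq.~(\ref{dC}) are
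\be
\Lop\rho=-{\cal K}',\qquad \Lop C'={\cal N}' .
\label{linear}
\ee

The operator $\Lop$ is symmetric, and it is positive on odd functions.
To see this, write $\hat v=i\phi\,\hat C$ with $\phi(\omega)$ real and
odd, and introduce the positive measure
$d{\cal M}=2\pi\delta(\sum_j\omega_j)\prod_{j=1}^p
\hat C(\omega_j)\,d\omega_j/2\pi$. By Eq.~(\ref{dC}), the first part
of $\int v\Lop v\,dt$ equals
$\int\phi^2\hat C\hat{\cal N}\,d\omega/2\pi
+\frac p2\int d{\cal M}\,\phi(\omega_1)^2$. The second part equals
$\frac{p(p-1)}2\int d{\cal M}\,\phi(\omega_1)\phi(\omega_2)$. By
symmetry their sum is
\be
\int\!v\Lop v\,dt=\int\!\frac{d\omega}{2\pi}\phi^2\hat C\hat{\cal N}
+\frac12\int\!d{\cal M}\Big[\sum_{j=1}^p\phi(\omega_j)\Big]^2 .
\label{squares}
\ee
As in Boltzmann's $H$-theorem, the last term vanishes only if $\phi$
is additive, hence linear. This means $v\propto C'$.

Let $G(t,s)$ be the kernel of $\Lop^{-1}$ on odd functions, for
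$t,s>0$. Equation~(\ref{linear}) gives $\Lop(C'+T\rho)=S'$, with
$S=F-T\gamma_d$. After an integration by parts, the effective
temperature $\Te(t)=-C'(t)/R(t)$~\cite{CKP} becomes
\begin{gather}
\Te(t)=T+\int_0^\infty\!\!ds\,W_t(s)S(s),\quad
W_t(s)=\frac{\partial_sG(t,s)}{R(t)},\nonumber\\
W_t(0)+\int_0^\infty\!\!ds\,W_t(s)\gamma_d(s)=1 .
\label{weight}
\end{gather}
The normalization is the first of Eqs.~(\ref{linear}). For memoryless
kernels with integrals $\epsilon_a$ and $\epsilon_d$,
Eq.~(\ref{weight}) reduces to the temperature
$(T+\epsilon_a)/(1+\epsilon_d)$ of Ref.~\cite{BK}. The
trapped-particle formula amounts to taking $W$ exponential. We shall
find that near arrest it is a power law.

We now consider a family of fluid states in which $\tau_\alpha$
diverges, and make the two-step hypothesis. At fixed $t$, the functions
$C$ and $R$ have limits, in which $C$ approaches a plateau $q>0$. The
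tails of $C-q$ and of $\int_t^\infty R$ are differentiable power laws,
with exponents between 0 and $1/2$, up to slowly varying factors. At
fixed $t/\tau_\alpha$, $C$ and $\tau_\alpha R$ have limits $C_s$ and
$R_s$, where $C_s$ decays from $q$ to 0, and $C_s'$ and $R_s$ are
square integrable. The two forms hold below and above a single
crossover time $t_\beta$. No fluctuation-dissipation relation is
assumed.

On the scale $\tau_\alpha$ the kernels ${\cal N}$ and ${\cal K}$ drop
out, so $\Lop\rho_s=0$. Equation~(\ref{squares}) then forces
$R_s=-C_s'/T_\alpha$ with a single constant $T_\alpha$, which is the
ansatz of Ref.~\cite{BK}. Let $\chi$ be the integrated response of the
first step. Equation~(\ref{dR}) becomes
\be
(\chi+\hat R_s)^{-1}=\chi^{-1}-\widehat{\nu''(C_s)R_s}.
\label{alpha}
\ee
At high frequency this gives $\chi^2\nu''(q)=1$. At zero frequency it
gives $q=\chi(\chi+q/T_\alpha)\nu'(q)$. We thus recover the conditions
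known from aging~\cite{CK93},
\be
\chi^2\nu''(q)=1,\qquad T_\alpha=T_s\equiv\frac{q}{(p-2)\chi}.
\label{marg}
\ee
With these values, Eq.~(\ref{alpha}) written for $C_s/q$ contains no
parameter other than $p$. The final relaxation therefore has exactly
its equilibrium shape. In particular it leaves the plateau linearly,
with von Schweidler exponent $b=1$~\cite{gotze}.

The first step solves Eqs.~(\ref{dR}) and (\ref{dC}) at $\omega\ne0$,
with $C(\infty)=q$ and $\chi^2\nu''(q)=1$. We call such a solution a
marginal state. It is also defined away from the transition. Its tails
are described by
\be
m(t)=\frac1\chi\int_t^\infty\!\!R\,ds,\qquad
u(t)=\frac{p-2}{q}\,[C(t)-q].
\ee
We write $\hat R=\chi(1+r)$, where
$r=i\omega\int_0^\infty e^{i\omega t}m\,dt$, and expand in $m$ and
$u$. Marginality cancels the linear terms. Using
$\chi^3\nu'''(q)=1/T_s$, the quadratic terms give
\begin{align}
\frac{d}{dt}\int_0^t\!m(t-s)m(s)\,ds&=-\int_t^\infty\!\!u\,m'\,ds,
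\label{bR}\\
-2({\rm Re}\,r)\,\hat u&=\tfrac12\widehat{u^2}+\chi\hat F/T_s .
\label{bC}
\end{align}
Cubic terms and terms local in time are subleading.

Let $a$ be the exponent of $m$. The left side of Eq.~(\ref{bR}) is
asymptotically $\Lambda(a)m^2$, so $u/m$ tends to $2\Lambda(a)$. By
definition, the limit of $u/m$ is also $T_\infty/T_s$, where
$T_\infty$ is the long-time limit of $\Te(t)$ in the marginal state.
Hence $T_\infty$ is finite, and
\be
\Lambda(a)=\lambda\equiv\frac{T_\infty}{2T_s},
\label{lambda}
\ee
which extends the passive relation~\cite{CHS,CLD}. In the time domain,
the left side of Eq.~(\ref{bC}) is asymptotically
$\Lambda(a)\,um=2\lambda^2m^2$. This cancels $u^2/2$, so every
marginal state must satisfy
\be
y(t)\equiv\frac{\chi F(t)}{T_s\,m(t)^2}\to0\qquad(t\to\infty).
\label{y}
\ee

We next compute the weight $W$. Where $m=(t_0/t)^a$, we have
\be
\chi^2\Lop=2k(-a)|\omega t_0|^a-2\lambda\,|t_0/t|^a,
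\label{hardy}
\ee
with $k(s)=\Gamma(1+s)\cos(\pi s/2)$. This is a fractional Hardy
operator~\cite{herbst}. Since
$\int_0^\infty t^s\sin\omega t\,dt=k(s)\,\omega^{-1-s}$, it acts on
odd powers of $t$ as
\be
\chi^2\Lop\,t^s=2mE_a(s)\,t^s,\quad
E_a(s)=\frac{k(-a)k(s)}{k(s-a)}-\lambda .
\label{symbol}
\ee
The identity $k(s)k(-1-s)=\pi/2$ gives $E_a(s)=E_a(a-1-s)$. By
Eq.~(\ref{lambda}) and the reflection formula for $\Gamma$, the
function $E_a$ vanishes at $s=-1-a$, which is the tail of $R$. It
therefore also vanishes at $s=2a$. There $E_a'(2a)=-\lambda\kappa$,
with
\be
\kappa=\frac\pi2\Big[\tan\pi a-\tan\frac{\pi a}2\Big]
-\Psi(1+2a)+\Psi(1+a),
\label{kappa}
\ee
where $\Psi$ is the digamma function. At $a=a_c$, $\kappa=3.13$.

No other zero intervenes. Indeed
$k(s)=2^s\sqrt\pi\,\Gamma(1+s/2)/\Gamma((1-s)/2)$. As a function of
$[s+(1-a)/2]^2$, the ratio $k(s)/k(s-a)$ is thus a product of
interlacing positive zeros and poles, beginning with a zero. It maps
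the upper half-plane to the lower one and decreases between poles. So
all zeros of $E_a$ are real, $-1-a$ and $2a$ are the only ones between
the poles at $-2$ and $1+a$, and $\kappa>0$.

For a source $S=t^{-z}$, we solve $\Lop(C'+T\rho)=S'$ with
Eq.~(\ref{symbol}) and divide by $R=\chi am/t$. This gives
\be
\Te(t)-T=\frac{\chi z}{2aE_a(z)}\,\frac{t^{-z}}{m(t)^2}.
\label{power}
\ee
A general slow source is a Mellin superposition of such powers. We
take the contour in $0<{\rm Re}\,z<2a$, so that $\Te=T$ at early
times. At late times the pole at $z=2a$ dominates, and
$T_\infty-T=(\chi/\lambda\kappa)\int dt\,S/(tm^2)$. Comparison with
Eq.~(\ref{weight}) shows that the limiting weight $W=W_{t\to\infty}$
has the tail
\be
W(s)\simeq\frac{\chi}{\lambda\kappa\,s\,m(s)^2}\propto s^{2a-1}.
\label{W}
\ee
As a check, let $\lambda\to0$, where the marginal dynamics is linear.
Then $\lambda\kappa\to\pi$ and $m^2\to\chi/(\pi s)$, so $W\to1$. This
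is the correct result, $T_\infty=T+\int_0^\infty F\,dt$, for a linear
system.

It remains to connect $T_\alpha$ to $T_\infty$. In the fluid, take
$t\sim\tau_\alpha$ and consider $h_t(s)=G(t,s)/R(t)=\int_0^sW_t$. It
solves $\Lop h_t=0$ away from $s=t$, vanishes at $s=0$, and is
normalized by Eq.~(\ref{weight}). For $s\ll t_\beta$ it therefore
coincides with the function $h=\int_0^sW$ of the marginal state. For
$s\gg t_\beta$ it is proportional to $C'(s)$. Indeed, $G$ has no
finite limit on the scale $\tau_\alpha$, because its source overlaps
the zero mode $C_s'$. Once rescaled it solves the homogeneous
equation, whose only solution is $C_s'$. Since $b=1$, $h_t$ stops
growing at $t_\beta$, at a value of order $m(t_\beta)^{-2}$.
Equation~(\ref{weight}) now gives
\be
T_\infty-T_\alpha=-\int_0^\infty\!\!ds\,[h(s)-h_t(s)]\,S'(s).
\label{match}
\ee
The integrand vanishes at fixed $s$ as $t_\beta\to\infty$. What
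remains is the tail of the convergent integral for $T_\infty$, plus a
term of order $y(t_\beta)$. Both tend to zero.

The transition is thus located by a condition on the marginal state
alone:
\be
T_\infty=T_s,\qquad\mbox{that is,}\qquad\lambda=1/2 .
\label{crit}
\ee
It follows that $a=a_c$ for every drive, contrary to the expectation
of Ref.~\cite{BK}. Equation~(\ref{marg}) gives $T_s\propto q^{p/2}$,
so the effective temperature at the transition is
\be
\Te^\star=\Tq\,(q/q_c)^{p/2},
\label{eos}
\ee
where $\Tq$ and $q_c=(p-2)/(p-1)$ are the equilibrium values. The
departure of $\Te^\star$ from $\Tq$, seen numerically in
Ref.~\cite{BK}, is entirely due to the change in the plateau height.

We can now locate the transition for persistent driving. The passive
marginal state at $T\le\Tq$ has $\chi=(1-q)/T$ and $T_\infty=T$.
Therefore
\be
(1-q)^2\nu''(q)=T^2,\qquad \lambda_0(T)=\frac{(p-2)(1-q)}{2q},
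\label{passive}
\ee
where $q$ is the larger root. Expanding near $q_c$,
\be
\Delta\equiv\frac12-\lambda_0\simeq\frac{p-1}{p-2}
\Big(1-\frac T\Tq\Big).
\label{Delta}
\ee
A drive acting at times of order $\tau\gg t_0$ changes $\lambda$
through Eq.~(\ref{W}). Its effect on $q$ and $\chi$ is smaller by a
factor $m(\tau)$. To first order in the drive, the change in $\lambda$
is $\int WS\,dt/(2T_s)$. We equate it to $\Delta$, and use $T_s=\Tq$
and $\chi=1/[(p-1)\Tq]$. The result is
\be
\Tq-T_c\simeq\frac{p-2}{(p-1)^2\kappa\,\Tq}
\int_0^\infty\frac{dt}t\Big(\frac t{t_0}\Big)^{2a_c}S(t).
\label{shift}
\ee
The only microscopic input is the time $t_0$ in the equilibrium
critical decay, $C-q_c\simeq(1-q_c)(t_0/t)^{a_c}$. For
$F=f^2e^{-t/\tau}$ and $\gamma_d=0$, the integral is
$\Gamma(2a_c)f^2(\tau/t_0)^{2a_c}$. The shift does not saturate with
$\tau$, so the trapped-particle form~\cite{NG,KGN} fails at long
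persistence. At fixed $\epsilon_a=f^2\tau$, the shift decays only as
$\tau^{-0.21}$. This accounts for the weak dependence on $\tau$ noted
in Ref.~\cite{BK}. Slow friction obeys the same law with the opposite
sign.

The scaling extends beyond first order. At fixed $T$, let $a(T)$ solve
$\Lambda(a)=\lambda_0(T)$. Measure time in units of $\tau$, and $m$
and $u$ in units of $(t_0/\tau)^{a(T)}$. Equations~(\ref{bR}) and
(\ref{bC}) then contain the drive only through
$Y=\chi f^2(\tau/t_0)^{2a(T)}/T_s$. Thus $\lambda$ is a function of
$\lambda_0$ and $Y$, with the expansion
$\lambda=\lambda_0+\Gamma(2a)Y/(2\lambda_0\kappa)+O(Y^2)$. The slope
is positive, so Eq.~(\ref{crit}) has a root $Y_c(T)$ in an interval
below $\Tq$. Wherever this root exists, the critical force vanishes at
long persistence as
\be
f_c\propto\tau^{-a(T)},
\label{fc}
\ee
and $\Te^\star$ tends to the aging temperature~\cite{CK93} of the
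passive glass at the same $T$.

We turn to forces with long memory, $F\simeq F_1(t_0/t)^\theta$.
Equation~(\ref{y}) requires $2a\le\theta$, whereas a transition
requires $a=a_c$. For $\theta<2a_c$ these conditions are incompatible,
whatever the values of $T$ and $F_1>0$. There is then no transition.
This criterion is a dynamical counterpart of the one for long-range
correlated disorder~\cite{WH}.

For $\theta>2a_c$, let $\delta=T_\infty/T_s-1$ measure the distance to
the transition, and write $a$ for $a_c$. Since $y\to0$,
Eqs.~(\ref{bR}) and (\ref{bC}) reduce near $t_\beta$ to the
equilibrium scaling equation of MCT. Its liquid solution~\cite{gotze}
begins as
\be
m=(t_0/t)^a\big[1-A(t/t_\beta)^{2a}+\cdots\big],\qquad A>0,
\label{beta}
\ee
and ends linearly in $t$. Hence
$\tau_\alpha\sim t_\beta/m(t_\beta)\sim t_\beta^{1+a}$. As in
equilibrium, the short-time dynamics and the relation $T_\alpha=T_s$
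receive corrections of order $t_\beta^{-2a}$.

The tail of $F$ adds a further correction through Eq.~(\ref{match}).
Write $h_t(s)=h(t_\beta)\,{\cal G}(s/t_\beta)$. We have shown that
${\cal G}$ is bounded. Inserting Eq.~(\ref{beta}) in $\Lop h_t=0$ and
using Eq.~(\ref{symbol}) for each power in $m$, we find
\be
{\cal G}(x)=x^{2a}+A\,\frac{E_{-a}(2a)}{E_a(4a)}\,x^{4a}+\cdots
\label{G}
\ee
The function $k$ is positive on $(-1,1)$, and negative with increasing
modulus on $(1,2]$. Also $2a<1<3a<4a<2$ and $k(-a)=1.20$. Therefore
$E_{-a}(2a)<0$, while $E_a>0$ on $(1+a,2]$. The second term of
Eq.~(\ref{G}) is thus negative, and no zero of $E_a$ lies between $2a$
and $4a$. Distant times add to $\Lop h_t$ only a term linear in $s$,
which generates no power $s^{1+a}$ because $E_a$ has a pole there.
With $h(t_\beta)=\chi/[a\kappa\,m(t_\beta)^2]$ from Eq.~(\ref{W}), we
obtain
\begin{align}
\delta&=c_0\Big(\frac{t_0}{t_\beta}\Big)^{2a}
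+\frac{\chi F_1B(\theta)}{a\kappa T_s}
\Big(\frac{t_0}{t_\beta}\Big)^{\theta-2a},\label{delta}\\
B(\theta)&=\theta\int_0^\infty\!\!dx\,x^{-1-\theta}
\big[x^{2a}-{\cal G}(x)\big].\nonumber
\end{align}

The integral converges exactly when $2a<\theta<4a$. In this range the
second term of Eq.~(\ref{delta}) dominates. For faster decay,
including exponential decay, the integral in Eq.~(\ref{match}) is
dominated by fixed times and only renormalizes $c_0$. Together with
$\tau_\alpha\sim t_\beta^{1+a}$, this gives Eq.~(\ref{gamma}). The
amplitude $B$ is analytic in $\theta$ and diverges to $+\infty$ at
both ends of the range, so it can vanish only at isolated points. The
constant $c_0$ is positive in equilibrium, and by Eq.~(\ref{G}) a weak
persistent force increases it.

For $2a_c<\theta<4a_c$, the MCT relation $\gamma=1/(2a)+1/(2b)$ is
therefore violated. This includes forces with an integrable
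correlation. For instance, a force slaved to a conserved diffusing
field in dimension $d$ has $\theta=d/2$. Equation~(\ref{gamma}) gives
$\gamma=1.97$ for $d=3$ and $\gamma=6.7$ for $d=2$, and there is no
transition for $d=1$.

Near the threshold the whole phase diagram can be found. Let
$\varepsilon=\theta-2a_c$ be small, with $\Delta=O(\varepsilon)$ and
$y=O(\varepsilon^2)$. The running parameter $\lambda=\Te(t)/(2T_s)$
then varies slowly with $\ell=\ln(t/t_0)$, and Eq.~(\ref{hardy}) holds
locally. Differentiating Eq.~(\ref{power}) with
$E_a(z)\simeq\lambda\kappa(2a-z)$ gives $d\lambda/d\ell=y/\kappa$. The
definition of $y$ gives $d\ln y/d\ell=2a-\theta$, where $a$ follows
$\lambda$ through Eq.~(\ref{lambda}). Setting
$x=\lambda-\Lambda(\theta/2)$ and $L=-\Lambda'(a_c)=3.53$, we find
\be
\frac{dx}{d\ell}=\frac y\kappa,\qquad
\frac{dy}{d\ell}=-\frac{2xy}{L},
\label{flow}
\ee
up to relative corrections of order $\varepsilon$. This flow has the
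form of Kosterlitz's equations~\cite{kosterlitz}.

The critical value $\lambda=1/2$ corresponds to
$x_c=L\varepsilon/2$. The flow starts from $x_0=x_c-\Delta$ and
$y_0=F_1/[(p-1)(\Tq)^2]$, since microscopic times shift $x$ only by
$O(y_0)$. It conserves $x^2+Ly/\kappa$, and so it ends at
\be
x_\infty=\sqrt{(x_c-\Delta)^2+Ly_0/\kappa}.
\ee
A trajectory with $y>0$ never tends to the origin. This also excludes
a transition in the borderline case $\theta=2a_c$. For
$\varepsilon>0$, the transition $x_\infty=x_c$ lies at
\be
\frac{F_1}{(p-1)(\Tq)^2}=\frac\kappa L\,\Delta\,(L\varepsilon-\Delta),
\label{dome}
\ee
with $\Delta$ given by Eq.~(\ref{Delta}). For
$\Delta\ll\varepsilon$ this agrees with Eq.~(\ref{shift}).

Outside this dome, and for $\Delta>0$, the flow reaches $x_c$ at a
finite $\ell$. By Eq.~(\ref{match}), $T_\alpha$ equals $\Te(t_\beta)$
up to $O(y)$, so the condition $T_\alpha=T_s$ places $t_\beta$ at that
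point. Integrating $dx/d\ell=(x_\infty^2-x^2)/L$, we obtain the
relaxation time of the fluid,
\be
\ln\frac{\tau_\alpha}{t_0}\simeq\frac{(1+a_c)L}{x_\infty}
\Big[{\rm artanh}\frac{x_c}{x_\infty}
-{\rm artanh}\frac{x_0}{x_\infty}\Big].
\label{tau}
\ee
For $\varepsilon\le0$ it is always finite. For $\varepsilon>0$ it
diverges on the dome with $\gamma=(1+a_c)/\varepsilon$, in agreement
with Eq.~(\ref{gamma}). Inside the dome $x_c$ is never reached, and no
such fluid exists.

The transition thus disappears by the shrinking of the dome to a point
as $\theta\to2a_c$. Just above the threshold it is reentrant: at fixed
weak activity, cooling takes the fluid into a glass and then into a
fluid again. The reason is visible in Eq.~(\ref{W}). A colder marginal
state has a larger exponent $a$, so slow forces carry a larger weight
and heat its slow modes more strongly.

These results also apply to the fluctuating couplings of
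Ref.~\cite{SAB}, where $\nu'$ and $\nu''$ in Eqs.~(\ref{dR}) and
(\ref{dC}) are multiplied by $1+J(t)$, with $J$ a covariance. We
include this factor in $\Lop$. Equation~(\ref{linear}) then holds with
${\cal N}'$ replaced by ${\cal N}'+\nu'(C)J'$, and
Eq.~(\ref{squares}) acquires another sum of squares. The function $J$
drops out of Eq.~(\ref{alpha}). It enters Eq.~(\ref{bC}) as
$F=\nu'(q)J$, and all its other contributions near the plateau are
smaller by a factor $m$. The thresholds $2a_c$ and $4a_c$ therefore
answer the question left open there. For exponential $J$ the generic
asymptotic exponent is $\gamma=1.765$, which suggests that the fitted
values reflect the crossover at $t_\beta\sim\tau$.

Some questions remain. We have not shown that the root $Y_c(T)$
persists down to $T=0$, nor that $c_0$ stays positive at strong
driving. A change of sign of $c_0$ would fold the fluid branch back,
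and could produce the first-order transition contemplated in
Ref.~\cite{BK}. For a general mixture $\nu$, the same steps replace
$1/2$ in Eq.~(\ref{crit}) by $q\nu'\nu'''/[2\nu''(q\nu''-\nu')]$, so
the exponents depend on the drive only through $q$. Beyond mean field,
activated processes should round all these singularities. In the regime
where MCT applies, the most direct test would be to measure how the
fluidizing force decreases with the persistence time, Eq.~(\ref{fc}),
and to compare this exponent with that of the approach to the plateau
in the passive system.

\begin{thebibliography}{99}
\bibitem{angelini} T. E. Angelini {\it et al.},
Proc. Natl. Acad. Sci. USA {\bf 108}, 4714 (2011).
\bibitem{klongvessa} N. Klongvessa, F. Ginot, C. Ybert,
C. Cottin-Bizonne, and M. Leocmach,
Phys. Rev. Lett. {\bf 123}, 248004 (2019).
\bibitem{flenner} E. Flenner, G. Szamel, and L. Berthier,
Soft Matter {\bf 12}, 7136 (2016).
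\bibitem{mandal} R. Mandal, P. J. Bhuyan, P. Chaudhuri, C. Dasgupta,
and M. Rao, Nat. Commun. {\bf 11}, 2581 (2020).
\bibitem{BK} L. Berthier and J. Kurchan,
Nat. Phys. {\bf 9}, 310 (2013); arXiv:1302.4868.
\bibitem{BBK} L. Berthier, J.-L. Barrat, and J. Kurchan,
Phys. Rev. E {\bf 61}, 5464 (2000).
\bibitem{NG} S. K. Nandi and N. S. Gov,
Soft Matter {\bf 13}, 7609 (2017).
\bibitem{KGN} S. Kolya, N. S. Gov, and S. K. Nandi, arXiv:2604.07820.
\bibitem{SAB} E. Sezik, H. Alston, and T. Bertrand, arXiv:2509.07619.
\bibitem{CK99} L. F. Cugliandolo and J. Kurchan,
arXiv:cond-mat/9807226; arXiv:cond-mat/9911086.
\bibitem{gotze} W. G\"otze, {\it Complex Dynamics of Glass-Forming
Liquids} (Oxford University Press, Oxford, 2009).
\bibitem{CKP} L. F. Cugliandolo, J. Kurchan, and L. Peliti,
Phys. Rev. E {\bf 55}, 3898 (1997).
\bibitem{CK93} L. F. Cugliandolo and J. Kurchan,
Phys. Rev. Lett. {\bf 71}, 173 (1993).
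\bibitem{CHS} A. Crisanti, H. Horner, and H.-J. Sommers,
Z. Phys. B {\bf 92}, 257 (1993).
\bibitem{CLD} L. F. Cugliandolo and P. Le Doussal,
Phys. Rev. E {\bf 53}, 1525 (1996).
\bibitem{herbst} I. W. Herbst,
Commun. Math. Phys. {\bf 53}, 285 (1977).
\bibitem{WH} A. Weinrib and B. I. Halperin,
Phys. Rev. B {\bf 27}, 413 (1983).
\bibitem{kosterlitz} J. M. Kosterlitz,
J. Phys. C {\bf 7}, 1046 (1974).
\end{thebibliography}

\end{document}
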